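\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\newcommand{\RIC}{\overline{\Ric}}
\newcommand{\II}{\operatorname{{I\hspace{-0.2mm}I}}}
\newcommand{\A}{\mathcal A}
\newcommand{\Sh}{\mathcal S}

\begin{document}

\begin{abstract}
We prove that in a static, asymptotically flat spacetime satisfying the strong energy condition, every surface enclosing the horizon has optical area at least $27/4$ times the area of the horizon. Equality holds only for the photon sphere of the Schwarzschild spacetime. No symmetry is assumed, and the horizon may be disconnected. This establishes the lower bound for the shadow area conjectured by Yang and L\"u. The proof rests on a one-parameter family of focusing formulas, which also gives two of their conjectured bounds on the area of a photon sphere when the lapse is constant on it. Finally, we bound the shadow seen by a distant observer from below by the area of the horizon and, on average, from above by $32\pi m^2$.
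\end{abstract}

\title[Photon spheres and optical area]{Photon spheres and the optical area of a static black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We consider four-dimensional static spacetimes, with metric $-N^2dt^2+g$. The Riemannian metric $g$ and the lapse $N$ live on a three-manifold $M$ and do not depend on $t$. We write $\RIC$ for the Ricci curvature of the spacetime and set $e_0=N^{-1}\partial_t$. The symbols $\nabla$, $\Delta$, $\Ric$, $dA$, $dV$ and the area $|\cdot|$ refer to $g$.

\begin{definition}
A \emph{static black hole} of mass $m$ is a triple $(M,g,N)$, smooth up to the boundary and with $M$ connected, such that
\begin{itemize}
\item the \emph{horizon} $\partial M$ is nonempty, compact and totally geodesic,
\item $N>0$ in the interior, while $N=0$ and $dN\neq0$ on $\partial M$,
\item outside a compact set, $M$ is $\mathbb R^3$ minus a ball, and there
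\begin{equation*}
g_{ij}=\Big(1+\frac{2m}{|x|}\Big)\delta_{ij}+o(|x|^{-1}),\qquad N=1-\frac m{|x|}+o(|x|^{-1}),
\end{equation*}
with the corresponding decay for two derivatives.
\end{itemize}
It satisfies the \emph{strong energy condition} if $\RIC(v,v)\geq0$ for all causal vectors $v$.
\end{definition}

For $X$ tangent to $M$ we have
\begin{equation}\label{eqn:ricci}
\begin{gathered}
\RIC(e_0,e_0)=\frac{\Delta N}{N},\qquad \RIC(e_0,X)=0,\\
\RIC(X,X)=\Ric(X,X)-\frac{\nabla^2N(X,X)}{N}.
\end{gathered}
\end{equation}
Under the strong energy condition $N$ is therefore subharmonic, and $N<1$ by the maximum principle. We denote the coordinate sphere $\{|x|=R\}$ by $S_R$.

\begin{definition}
An \emph{enclosing surface} is a smooth, closed, possibly disconnected surface $\Sigma$, embedded in the interior of $M$, such that $\Sigma\cup\partial M$ is the boundary of a compact region $\Omega$.
\end{definition}

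The unit normal $\nu$ of $\Sigma$ points out of $\Omega$. The second fundamental form is $\II(X,Y)=\langle\nabla_X\nu,Y\rangle$, and $H$ is its trace. Light rays project to geodesics of the \emph{optical metric} $g_0=N^{-2}g$, which is complete on the interior of $M$.

\begin{definition}
The \emph{optical area} of an enclosing surface is its area in $g_0$,
\begin{equation*}
\A(\Sigma)=\int_\Sigma N^{-2}\,dA.
\end{equation*}
A \emph{photon sphere} is an enclosing surface that is totally geodesic in $g_0$, that is, $\II=N^{-1}\partial_\nu N\,g|_\Sigma$. It is \emph{equipotential} if $N$ is constant on it.
\end{definition}

A light ray that starts tangent to a photon sphere stays on it \cite{CVE}. We do not restrict the topology of $\Sigma$. Some authors include the equipotential condition in the definition \cite{Ced}.

In the Schwarzschild spacetime, the horizon has area $16\pi m^2$. The photon sphere $\{r=3m\}$ has area $36\pi m^2$ and optical area $108\pi m^2$. A distant observer sees a dark disk of area $27\pi m^2$, which is one quarter of the optical area, just as for an opaque ball in Euclidean space. For this reason the optical area of the outermost photon sphere is also called the \emph{shadow area} \cite{YL}.

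Matter outside the horizon changes all of these numbers. Since it is the shadow that is observed, and not the horizon, one would like to know which relations between them survive as inequalities. After work of Hod \cite{Hod1} and of Cveti\v c, Gibbons and Pope \cite{CGP}, L\"u and Lyu \cite{LL} proposed a chain of such inequalities for spherically symmetric black holes. Yang and L\"u \cite{YL} proved it under suitable energy conditions, and conjectured that without any symmetry the outermost photon sphere $\Sigma$ satisfies
\begin{equation}\label{eqn:chain}
\frac94\,|\partial M|\;\leq\;|\Sigma|\;\leq\;\frac13\,\A(\Sigma)\;\leq\;36\pi m^2.
\end{equation}

The first and third terms of (\ref{eqn:chain}) say that a large black hole cannot have a small shadow area. As evidence, Yang and L\"u gave a variational argument for this bound under the weak and strong energy conditions \cite[Section 4.2]{YL}. That argument supposes that the horizon is connected, that a special Bondi--Sachs chart covers the whole exterior, and that a certain functional of the metric attains its supremum. More recently, Hod \cite{Hod2} and Fu and Song \cite{FS} obtained the bound from the weak energy condition, again in spherical symmetry. Our main result proves it with no symmetry and for every enclosing surface, so it does not depend on how ``outermost'' is defined, or even on the existence of a photon sphere.

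\begin{theorem}\label{thm:main}
In a static black hole satisfying the strong energy condition, every enclosing surface obeys
\begin{equation*}
\A(\Sigma)\geq\frac{27}{4}\,|\partial M|.
\end{equation*}
Equality holds if and only if $(M,g,N)$ is the Schwarzschild exterior and $\Sigma=\{r=3m\}$.
\end{theorem}

For equipotential photon spheres we can also insert the second term of (\ref{eqn:chain}). Both of the following constants are attained in the Schwarzschild spacetime.

\begin{theorem}\label{thm:photon}
In a static black hole satisfying the strong energy condition, every equipotential photon sphere obeys
\begin{equation*}
\frac94\,|\partial M|\leq|\Sigma|\leq\frac13\,\A(\Sigma).
\end{equation*}
\end{theorem}

Without symmetry, the dark region that an observer actually sees is not determined by any one surface, so we estimate it separately.

\begin{definition}
The \emph{observed shadow} at $x$ is the set $\Sh_x$ of directions at $x$ for which $N\to0$ along the corresponding geodesic of $g_0$. For $x$ in the asymptotic region, its \emph{apparent area} $\sigma(x)$ is $|x|^2$ times the solid angle of $\Sh_x$.
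\end{definition}

\begin{theorem}\label{thm:shadow}
In a static black hole satisfying the strong energy condition,
\begin{equation}\label{eqn:shadowlower}
\liminf_{|x|\to\infty}\sigma(x)\geq|\partial M|
\end{equation}
and
\begin{equation}\label{eqn:shadowupper}
\limsup_{R\to\infty}\frac1{|S_R|}\int_{S_R}\sigma\,dA\;\leq\;\frac14\inf_\Sigma\A(\Sigma)\;\leq\;32\pi m^2,
\end{equation}
where the infimum is over all enclosing surfaces.
\end{theorem}

We do not claim that the constants $1$ and $32$ here are optimal. Their Schwarzschild values are $27/16$ and $27$. In particular, we do not prove the last inequality of (\ref{eqn:chain}). Nor do we prove the first two separately when $N$ varies along the photon sphere.

Since $N^2(1-N^2)^2\leq4/27$ for $0\leq N\leq 1$, with equality only at $N^2=1/3$, the inequality in Theorem \ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:weighted}
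In a static black hole satisfying the strong energy condition, every enclosing surface obeys
\begin{equation*}
\int_\Sigma(1-N^2)^2\,dA\geq|\partial M|.
\end{equation*}
\end{theorem}

Every sphere of symmetry in the Schwarzschild spacetime gives equality. On $S_R$ the left side tends to $16\pi m^2$, so this is a version of the Penrose inequality at finite distance.

Theorem \ref{thm:weighted} comes in turn from the formula below. Its first two lines are sums of squares with nonnegative coefficients. The last two are the spacetime Ricci curvature in a null direction and a nonnegative multiple of it in a timelike direction. Hence $\theta_\lambda$ is nonincreasing under the strong energy condition.

\begin{theorem}[The focusing formula]\label{thm:formula}
Let $\lambda\geq0$ be a constant. If a family of immersed surfaces in the region $\{N>0,\ \lambda N^2<1\}$ moves with velocity $\partial_\tau=(N/w)\,\nu$, then
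\begin{equation}\label{eqn:area}
\partial_\tau(w\,dA)=N^2\theta_\lambda\,dA
\end{equation}
and
\begin{equation}\label{eqn:formula}
\begin{aligned}
-w\,\partial_\tau\theta_\lambda\;=\;&\ \frac12N^2\theta_\lambda^2+|\mathring\II|^2\\
&+\frac{8\lambda}{w}\,|\nabla^\Sigma N|^2\\
&+\RIC(e_0+\nu,e_0+\nu)\\
&+p\,\RIC(e_0,e_0),
\end{aligned}
\end{equation}
where
\begin{itemize}
\item $w=(1-\lambda N^2)^2$ is the weight,
\item $p=4\lambda N^2/(1-\lambda N^2)$,
\item $\theta_\lambda=N^{-1}\left(H-p\,N^{-1}\partial_\nu N\right)$ is the weighted expansion,
\item $\mathring\II$ is the traceless part of $\II$, and $\nabla^\Sigma$ is the gradient along the surface.
\end{itemize}
\end{theorem}

For $\lambda=0$ this is the null Raychaudhuri equation. Brendle \cite{Br} used it in this form to prove a Heintze--Karcher inequality (see also \cite{WWZ}). Borghini and Fogagnolo \cite{BF} built a comparison theory on it and showed, among other things, that the horizon minimizes area. Our comparison arguments follow the pattern of these papers. The triple $(M,\,wg,\,N/\sqrt w)$ is the static form of Harrison's transformation \cite{Har}, which adds electric charge to a vacuum solution. The observation behind (\ref{eqn:formula}) is that this transformation takes any static metric satisfying the strong energy condition to one satisfying the null energy condition.

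We derive the focusing formula in section \ref{sec:formula}. Theorems \ref{thm:main}, \ref{thm:photon} and \ref{thm:weighted} are proved in section \ref{sec:sharp}, and Theorem \ref{thm:shadow} in section \ref{sec:shadow}.

\section{Derivation of the focusing formula}
\label{sec:formula}

The weighted expansion has two parts, one from the change in area and one from the change in redshift:
\begin{equation*}
N\theta_\lambda=H-pu,\qquad u=\frac{\partial_\nu N}{N}.
\end{equation*}
We vary them separately. Each variation contains $\Delta_\Sigma N$, which has no sign, and the speed of the flow is chosen so that these terms cancel.

Let $c=N/w$ be the speed, and let a prime denote $c^{-1}\partial_\tau$, so that $N'=Nu$. As functions of $N$,
\begin{equation}\label{eqn:ode}
\frac Nw\frac{dw}{dN}=-p,\qquad \frac Nc\frac{dc}{dN}=1+p,\qquad
b:=N\frac{dp}{dN}=\frac{8\lambda N^2}{w}=2p+\frac{p^2}2.
\end{equation}
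The first variation of area gives $\partial_\tau(w\,dA)=cw(H-pu)\,dA$, which is (\ref{eqn:area}).

We abbreviate
\begin{gather*}
D=\frac{\Delta_\Sigma N}{N},\qquad G=\frac{|\nabla^\Sigma N|^2}{N^2},\\
P=\RIC(e_0+\nu,e_0+\nu),\qquad Q=\RIC(e_0,e_0).
\end{gather*}
Since $\Delta N=\Delta_\Sigma N+H\partial_\nu N+\nabla^2N(\nu,\nu)$, equations (\ref{eqn:ricci}) give
\begin{equation}\label{eqn:curv}
\Ric(\nu,\nu)=P-D-Hu,\qquad \frac{\nabla^2N(\nu,\nu)}{N}=Q-D-Hu.
\end{equation}

\begin{lemma}[The area term]\label{lem:H}
Along the flow,
\begin{equation*}
H'=-pD-\big(b+p(1+p)\big)G-|\!\II\!|^2-P+Hu.
\end{equation*}
\end{lemma}

\begin{proof}
The evolution equation for the mean curvature is
\begin{equation*}
H'=-\frac{\Delta_\Sigma c}{c}-|\!\II\!|^2-\Ric(\nu,\nu).
\end{equation*}
By (\ref{eqn:ode}), $\nabla^\Sigma\log c=(1+p)\nabla^\Sigma\log N$. As $\Delta_\Sigma\log N=D-G$, we get
\begin{align*}
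\frac{\Delta_\Sigma c}{c}&=(1+p)(D-G)+bG+(1+p)^2G\\
&=(1+p)D+\big(b+p(1+p)\big)G.
\end{align*}
Now use the first equation in (\ref{eqn:curv}).
\end{proof}

\begin{lemma}[The redshift term]\label{lem:u}
Along the flow,
\begin{equation*}
(pu)'=-pD-p(1+p)G+pQ-pHu+(b-p)u^2.
\end{equation*}
\end{lemma}

\begin{proof}
The normal evolves by $\nu'=-\nabla^\Sigma\log c$. By the second equation in (\ref{eqn:curv}),
\begin{equation}\label{eqn:flux}
\frac{(\partial_\nu N)'}{N}=Q-D-Hu-(1+p)G.
\end{equation}
The lemma follows because $u'=N^{-1}(\partial_\nu N)'-u^2$ and $p'=bu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Subtract the two lemmas and write $|\!\II\!|^2=\frac12H^2+|\mathring\II|^2$. Since $b-p=p+\frac12p^2$,
\begin{align*}
(H-pu)'&=-\frac12H^2+(1+p)Hu-\Big(p+\frac{p^2}2\Big)u^2-|\mathring\II|^2-bG-P-pQ\\
&=-\frac12(H-pu)^2+u(H-pu)-|\mathring\II|^2-bG-P-pQ.
\end{align*}
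Finally, $w\,\partial_\tau\theta_\lambda=N\theta_\lambda'=(H-pu)'-u(H-pu)$ and $bG=8\lambda w^{-1}|\nabla^\Sigma N|^2$. This gives (\ref{eqn:formula}).
\end{proof}

\section{Sharp bounds for the area of the horizon}
\label{sec:sharp}

From now on $(M,g,N)$ is a static black hole satisfying the strong energy condition. The flow in Theorem \ref{thm:formula} is the flow by parallel surfaces in the metric
\begin{equation*}
g_\lambda=w^2N^{-2}g,
\end{equation*}
which for $\lambda=0$ is the optical metric. Since $N$ vanishes to first order at $\partial M$, the horizon is infinitely far away in every $g_\lambda$.

\subsection{Proof of the weighted area inequality}

We first treat surfaces with nonnegative weighted expansion, by flowing them inward.

\begin{proposition}\label{prop:inward}
Let $\Sigma$ enclose the region $\Omega$, and let $\lambda\geq0$. If $\lambda N^2<1$ on $\Omega$ and $\theta_\lambda\geq0$ on $\Sigma$, then
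\begin{equation*}
\int_\Sigma(1-\lambda N^2)^2\,dA\geq|\partial M|.
\end{equation*}
\end{proposition}

\begin{proof}
Let $d$ be the $g_\lambda$-distance to $\Sigma$ in $\Omega\setminus\partial M$. It is continuous and tends to infinity at $\partial M$, so every point is joined to $\Sigma$ by a minimizing geodesic, which meets $\Sigma$ orthogonally. For $x\in\Sigma$, let $F_\tau(x)$ be the point at parameter $\tau$ on the inward normal geodesic from $x$, with unit speed in $g_\lambda$. Let $K_T\subset\Sigma$ be the compact set of points for which this geodesic realizes the distance to $\Sigma$ up to time $T$. Then $\{d=T\}=F_T(K_T)$.

If $x\in K_T$, there is no focal point before time $T$, so $F_\tau$ is an immersion near $x$ for $\tau<T$. These immersions, with $\nu$ pointing back toward $\Sigma$, follow the flow of Theorem \ref{thm:formula} in reverse. By (\ref{eqn:formula}), $\theta_\lambda$ does not decrease as we move inward, so it stays nonnegative. By (\ref{eqn:area}), the density $w\,dA$ then does not increase. The area formula gives
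\begin{equation}\label{eqn:level}
\int_{\{d=T\}}w\,d\mathcal H^2\leq\int_{K_T}w\,dA\leq\int_\Sigma w\,dA,
\end{equation}
where $\mathcal H^2$ is the Hausdorff measure of $g$.

Identify a neighborhood of the horizon with $\partial M\times[0,\delta]$ by the normal exponential map of $g$. For $T$ large, depending on $\delta$, the set $\{d=T\}$ lies in this collar. It meets every segment $\{y\}\times(0,\delta)$ by the intermediate value theorem, so it projects onto $\partial M$. The projection is locally Lipschitz with constant $1+O(\delta)$. Hence
\begin{equation}\label{eqn:collar}
\liminf_{T\to\infty}\mathcal H^2(\{d=T\})\geq|\partial M|.
\end{equation}
Since $w=1$ on $\partial M$, the result follows from (\ref{eqn:level}).
\end{proof}

To pass to arbitrary surfaces we use the standard existence theorem for surfaces of prescribed mean curvature between barriers. These are Gromov's $\mu$-bubbles \cite{Gr}; see \cite{Mag} for the regularity theory. Let $X$ be a compact Riemannian three-manifold with boundary $S_-\sqcup S_+$, and let $h$ be a smooth function on $X$. Suppose that the mean curvature of $S_-$, for the normal pointing into $X$, is less than $h$, and that the mean curvature of $S_+$, for the normal pointing out of $X$, is greater than $h$. Then, among regions $E\subset X$ with boundary $S_-\sqcup\Sigma'$, the functional
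\begin{equation*}
\operatorname{area}(\Sigma')-\int_Eh
\end{equation*}
has a minimizer. Its boundary $\Sigma'$ is a smooth embedded surface in the interior of $X$ with mean curvature $h$.

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Let $\Sigma$ enclose $\Omega$, and fix $0\leq\lambda<1$. Then $w\geq(1-\lambda)^2$ and $p$ is bounded on $M$. On $S_R$ we have $H=2/R+O(R^{-2})$ and $u=O(R^{-2})$, so
\begin{equation}\label{eqn:barrier}
\theta_\lambda>0\quad\text{on $S_R$ for all large $R$}.
\end{equation}

In the metric $\tilde g=wg$, a surface has area $\int w\,dA$ and mean curvature $w^{-1/2}N\theta_\lambda$. Let $S_-$ be the outer boundary of a thin collar of $\partial M$ disjoint from $\Sigma$, and let $S_+$ be a large sphere $S_R$ outside $\Omega$. Choose a smooth function $h\geq0$, supported in $\Omega$, which exceeds the $\tilde g$-mean curvature of $S_-$ along $S_-$. By (\ref{eqn:barrier}), the barrier conditions hold for $\tilde g$ on the region $X$ between $S_-$ and $S_+$.

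The minimizer $E$ gives an enclosing surface $\Sigma'$ on which $\theta_\lambda\geq0$. Comparing $E$ with $\Omega\cap X$, and using Proposition \ref{prop:inward},
\begin{equation*}
|\partial M|\leq\int_{\Sigma'}w\,dA\leq\int_\Sigma w\,dA-\int_{\Omega\cap X}h\,dV_{\tilde g}+\int_Eh\,dV_{\tilde g}\leq\int_\Sigma w\,dA.
\end{equation*}
The last step holds because $h$ is nonnegative and vanishes outside $\Omega$. Now let $\lambda\to1$.
\end{proof}

\begin{remark}
Yang and L\"u also state their conjecture for a surface that surrounds only some components of the horizon. The inequalities of Theorems \ref{thm:main} and \ref{thm:weighted} hold for such a surface, with $|\partial M|$ replaced by the total area of those components. To see this, add to $\Omega$ thin collars of the other components, apply Theorem \ref{thm:weighted}, and shrink the collars. Piecewise smooth surfaces are covered by approximation.
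\end{remark}

\subsection{Proof of rigidity}

Here we finish the proof of Theorem \ref{thm:main}. We saw in the introduction that the Schwarzschild photon sphere gives equality. For the converse, set $\lambda=1$, so that $w=(1-N^2)^2$. Call an enclosing surface \emph{extremal} if $N$ is constant on it, $\partial_\nu N>0$, and $\int w\,dA=|\partial M|$.

Suppose that $\A(\Sigma)=\frac{27}4|\partial M|$. By Theorem \ref{thm:weighted} and the bound $N^2w\leq4/27$, we have $N^2=1/3$ on $\Sigma$ and $\int_\Sigma w\,dA=|\partial M|$. Every component of $\Omega$ meets $\partial M$, since deleting one that does not would contradict Theorem \ref{thm:weighted}. On each component, $N$ is thus a nonconstant subharmonic function that attains its maximum at every point of $\Sigma$. The Hopf lemma gives $\partial_\nu N>0$, so $\Sigma$ is extremal.

\begin{lemma}\label{lem:local}
Each component of an extremal surface has a product neighborhood, with $N$ as one coordinate, on which
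\begin{equation}\label{eqn:split}
g=\frac{dN^2}{\kappa^2w^2}+\frac{\gamma}{w}.
\end{equation}
Here $\kappa>0$ is a constant and $\gamma$ is a fixed metric on that component.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:weighted}, an extremal surface minimizes $\int w\,dA$, so $\theta_1=0$ on it. Run the flow of Theorem \ref{thm:formula} for a short time in both directions. By (\ref{eqn:formula}), $\theta_1\leq0$ for $\tau>0$ and $\theta_1\geq0$ for $\tau<0$. If $\theta_1$ were nonzero anywhere, (\ref{eqn:area}) would produce an enclosing surface with $\int w\,dA<|\partial M|$. Hence $\theta_1\equiv0$, and every term in (\ref{eqn:formula}) vanishes. In particular,
\begin{equation*}
H=pu,\qquad\mathring\II=0,\qquad\nabla^\Sigma N=0,\qquad Q=0.
\end{equation*}

Near a given component, $N$ and $\partial_\nu N=c^{-1}\partial_\tau N$ therefore depend on $\tau$ alone. We have $w'=-puw=-Hw$. The induced metric satisfies $(g|_\Sigma)'=2\II=Hg|_\Sigma$, and (\ref{eqn:flux}) reads $(\partial_\nu N)'=-H\partial_\nu N$. So $\gamma=w\,g|_\Sigma$ and $\kappa=w^{-1}\partial_\nu N$ are independent of $\tau$, which is (\ref{eqn:split}).
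\end{proof}

Now move $\Sigma$ by the vector field $\nabla N/|\nabla N|^2$, and let $\Sigma_t$ be its image in $\{N=t\}$. As long as this flow exists, $\Sigma_t$ is embedded and isotopic to $\Sigma$, so it is an enclosing surface. Let $I\subset(0,1)$ be the largest open interval about $1/\sqrt3$ on which $\Sigma_t$ exists and is extremal. By Lemma \ref{lem:local}, $I$ is nonempty, and (\ref{eqn:split}) holds on the region swept out by each component.

Suppose that $I$ has an endpoint $t_1$ in $(0,1)$. As $t\to t_1$, the surfaces stay in a compact subset of the interior of $M$, and $|\nabla N|=\kappa w$ is bounded below on them. The flow then extends past $t_1$, and $\Sigma_{t_1}$ is extremal by continuity. Lemma \ref{lem:local} now contradicts the maximality of $I$. Hence $I=(0,1)$.

The region swept out by a component of $\Sigma$ is open and closed in the interior of $M$. So $\Sigma$ is connected and (\ref{eqn:split}) holds everywhere. Setting $\mu=1/(4\kappa)$, $r=2\mu/(1-N^2)$ and $\gamma_0=\gamma/(4\mu^2)$, we obtain
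\begin{equation*}
g=\frac{dr^2}{N^2}+r^2\gamma_0,\qquad N^2=1-\frac{2\mu}r,\qquad 2\mu<r<\infty.
\end{equation*}
Both $r$ and $|x|$ are asymptotic to the distance from $\partial M$, so $r/|x|\to1$ and $\mu=m$. The sectional curvature of $g$ along the level sets of $r$ is $(K_{\gamma_0}-N^2)/r^2$, where $K_{\gamma_0}$ is the Gauss curvature. Since this must be $O(r^{-3})$, we have $K_{\gamma_0}=1$. The end of $M$ is simply connected at infinity, so $\Sigma$ is a sphere and $\gamma_0$ is the unit round metric. Thus $(M,g,N)$ is the Schwarzschild exterior, and $N^2=1/3$ means $r=3m$. This proves Theorem \ref{thm:main}. \qed

\subsection{Proof of the photon sphere inequalities}

We now prove Theorem \ref{thm:photon}. Let $N=N_0$ on the photon sphere $\Sigma$. Tracing the photon sphere condition gives $H=2u$, and this is all that we use. Choose
\begin{equation*}
\lambda=\frac1{3N_0^2}.
\end{equation*}
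Then $p=2$, $w=4/9$ and $\theta_\lambda=0$ on $\Sigma$. By the maximum principle, $N\leq N_0$ on $\Omega$, so $\lambda N^2\leq1/3$ there. Proposition \ref{prop:inward} gives $\frac49|\Sigma|\geq|\partial M|$, which is the first inequality.

Since $|\Sigma|=N_0^2\A(\Sigma)$, the second inequality says that $\lambda\geq1$. Suppose instead that $\lambda<1$. Then $g_\lambda$ is defined on the whole interior of $M$, and by (\ref{eqn:barrier}) there is a sphere $S_R$ outside $\Omega$ on which $\theta_\lambda>0$. Take a shortest $g_\lambda$-geodesic from $\Sigma$ to $S_R$, of length $2L$. It leaves $\Sigma$ along $\nu$ and meets $S_R$ orthogonally. The $g_\lambda$-distances $d_1$ to $\Sigma$ and $d_2$ to $S_R$ are smooth near its midpoint $z$.

Orient the level sets $\{d_1=L\}$ and $\{d_2=L\}$ toward $S_R$. By (\ref{eqn:formula}), at $z$ the first has $\theta_\lambda\leq0$ and the second has $\theta_\lambda>0$. On the other hand, $d_1+d_2\geq2L$ with equality at $z$, so the first touches the second from the inside. Its mean curvature at $z$ is therefore at least that of the second, while $N$ and $pu$ agree there. This is a contradiction. \qed

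\section{Bounds for the observed shadow}
\label{sec:shadow}

This section contains the proof of Theorem \ref{thm:shadow}. Geodesics and the distance $d(\cdot,\cdot)$ now refer to $g_0$. We fix a large $R_0$ and let $B$ be the compact region between $\partial M$ and $S_{R_0}$. The constants $C$ and $C'$ do not depend on the position of the observer.

\subsection{Proof of the lower bound}

As in Hawking's area theorem \cite{Haw}, the idea is to compare cross sections of a light cone. Let $x$ lie far outside $B$, and put
\begin{equation*}
T_0=\max_{y\in S_{R_0}}d(x,y)\leq|x|+O(\log|x|).
\end{equation*}
Because $dN\neq0$ on $\partial M$, we have $d(y,S_{R_0})\leq C(1-\log N(y))$ for all $y\in B\setminus\partial M$.

For $T>T_0$, let $O_T$ be the compact set of directions at $x$ whose geodesic is minimizing on $[0,T]$ and lies in $B$ at time $T$. Such a geodesic cannot meet $S_{R_0}$ after time $T_0$, so it lies in $B$ for $T_0<\tau\leq T$. Hence the sets $O_T$ decrease with $T$, and along these geodesics
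\begin{equation}\label{eqn:decay}
N\leq e^{1-(\tau-T_0)/C}\qquad\text{for }T_0<\tau\leq T.
\end{equation}
In particular, $\bigcap_TO_T\subset\Sh_x$. The affine parameter $s=\int_0^\tau N^2$ is at most $T_0+C'$, by (\ref{eqn:decay}) and $N<1$.

Let $J$ be the $g$-area per unit solid angle of the geodesic spheres about $x$. Theorem \ref{thm:formula} with $\lambda=0$ gives
\begin{equation*}
\frac{d}{ds}\log J=\theta_0,\qquad\frac{d\theta_0}{ds}\leq-\frac12\theta_0^2
\end{equation*}
before the first conjugate point. So $\sqrt J$ is concave in $s$. Since $\sqrt J\sim s/N(x)$ as $s\to0$, it follows that $J\leq s^2/N(x)^2$.

Every point of $Z_T=\{y\in B\setminus\partial M:d(x,y)=T\}$ is reached at time $T$ from a direction in $O_T$. Writing $\omega$ for solid angle, the area formula gives
\begin{equation*}
\mathcal H^2(Z_T)\leq\frac{(T_0+C')^2}{N(x)^2}\,\omega(O_T).
\end{equation*}
The collar argument used for (\ref{eqn:collar}) shows that $\liminf_{T\to\infty}\mathcal H^2(Z_T)\geq|\partial M|$. Therefore
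\begin{equation*}
\sigma(x)\geq\frac{N(x)^2|x|^2}{(T_0+C')^2}\,|\partial M|,
\end{equation*}
and (\ref{eqn:shadowlower}) follows. \qed

\subsection{Proof of the upper bound}

The first inequality in (\ref{eqn:shadowupper}) is an instance of Liouville's theorem, as in Crofton's formula \cite{San}.

\begin{lemma}\label{lem:liouville}
For every enclosing surface $\Sigma$,
\begin{equation*}
\limsup_{R\to\infty}\frac1{|S_R|}\int_{S_R}\sigma\,dA\leq\frac14\,\A(\Sigma).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\varphi=|x|^2$. Take $R_0$ so large that $\Sigma$ lies in the interior of $B$ and that $\ddot\varphi\geq2-C\varphi^{-1/2}>0$ along unit speed geodesics in $\{|x|\geq R_0\}$. Once a geodesic leaves $B$, the function $\varphi$ strictly increases, so the geodesic crosses each $S_R$ exactly once. Multiplying the differential inequality by $\dot\varphi$ and integrating gives $\dot\varphi^2\geq4R^2-O(R)$ at the crossing. The angle $\vartheta$ with the normal of $S_R$ thus satisfies $\cos\vartheta\geq1-O(1/R)$. Reversing direction, this applies to every geodesic that starts at $x\in S_R$ in a direction of $\Sh_x$.

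Each such geodesic meets $\Sigma$. Send its initial vector to its velocity at the first point of contact. This map is injective by the previous paragraph. The geodesics tangent to $\Sigma$ form a three-parameter family, and so have measure zero among the four-parameter family crossing $S_R$. On the remaining geodesics the map preserves the Liouville measure $|\cos\vartheta|\,d\omega\,N^{-2}dA$. The set of all inward directions over $\Sigma$ has measure $\pi\A(\Sigma)$. Hence
\begin{equation*}
\big(1-O(1/R)\big)\int_{S_R}\frac{\sigma}{R^2}\,dA\leq\pi\A(\Sigma),
\end{equation*}
and the lemma follows because $|S_R|/R^2\to4\pi$.
\end{proof}

For the second inequality we use the isoperimetric inequality of Borghini and Fogagnolo \cite[Theorem A and its corollary]{BF}. Suppose that a triple $(M,g,N)$ has one asymptotically flat end, has a minimal boundary on which $N=0$ and $dN\neq0$, and satisfies $N\Ric-\nabla^2N+(\Delta N)g\geq0$. Their theorem states that, in dimension three, every bounded domain $\Omega$ with smooth boundary $\partial M\sqcup\Sigma$ obeys
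\begin{equation}\label{eqn:BF}
|\Sigma|^{3/2}-|\partial M|^{3/2}\geq3\sqrt{4\pi}\int_\Omega N\,dV.
\end{equation}
By (\ref{eqn:ricci}), the curvature hypothesis says that $\RIC\geq0$ on null vectors, so it holds here. The inequality extends to disconnected regions by joining the components with thin tubes.

\begin{proposition}\label{prop:upper}
The infimum $\A_*$ of the optical areas of enclosing surfaces satisfies $\A_*\leq128\pi m^2$.
\end{proposition}

\begin{proof}
Let $t\in(0,1)$ be a regular value of $N$. The level set $\{N=t\}$ is an enclosing surface, and we denote its area by $a(t)$. Since $\Delta N\geq0$, the divergence theorem gives
\begin{equation*}
0<\int_{\{N=t\}}|\nabla N|\,dA\leq\lim_{R\to\infty}\int_{S_R}\partial_\nu N\,dA=4\pi m.
\end{equation*}
The function $V(t)=\int_{\{N<t\}}N\,dV$ is increasing. By the coarea formula and the Cauchy--Schwarz inequality, for almost every $t$,
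\begin{equation}\label{eqn:coarea}
\frac{dV}{dt}\geq t\int_{\{N=t\}}\frac{dA}{|\nabla N|}\geq\frac{t\,a(t)^2}{4\pi m}.
\end{equation}
We insert two different lower bounds for $a(t)$.

First, define $\rho(t)$ by $V=\frac{4\pi}3\rho^3$. By (\ref{eqn:BF}), $a\geq4\pi\rho^2$, so (\ref{eqn:coarea}) gives $\frac{d}{dt}(-1/\rho)\geq t/m$. The function $-1/\rho$ is increasing and negative, so integration from $t$ to $1$ yields $1/\rho(t)\geq(1-t^2)/(2m)$. Thus $\rho(1/\sqrt2)\leq4m$, that is,
\begin{equation*}
V(1/\sqrt2)\leq\frac{256\pi}{3}\,m^3.
\end{equation*}

Second, $a(t)\geq\A_*t^2$ by the definition of $\A_*$. Integrating (\ref{eqn:coarea}) from $0$ gives
\begin{equation*}
V(1/\sqrt2)\geq\frac{\A_*^2}{4\pi m}\int_0^{1/\sqrt2}t^5\,dt=\frac{\A_*^2}{192\pi m}.
\end{equation*}
Together these show that $\A_*^2\leq(128\pi m^2)^2$.
\end{proof}

Lemma \ref{lem:liouville} and Proposition \ref{prop:upper} give (\ref{eqn:shadowupper}), which completes the proof of Theorem \ref{thm:shadow}.

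\end{document}
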